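\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\comp}{\mathbin{;}}
\newcommand{\conv}{\smile}
\newcommand{\A}{\mathbf{A}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\At}{\mathcal{A}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\gr}{\mathsf{g}}
\newcommand{\ye}{\mathsf{y}}
\newcommand{\wh}{\mathsf{w}}
\newcommand{\bl}{\mathsf{b}}
\newcommand{\re}{\mathsf{r}}
\newcommand{\di}{\mathsf{d}}
\newcommand{\ma}{\mathsf{m}}
\newcommand{\en}{\mathsf{a}}

\begin{document}

\title[Minimal relation algebras]{Minimal relation algebras: continuum many covers and undecidability of representability}
\author{Claude}
\date{Autonomous unpublished manuscript}

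\begin{abstract}
The lattice of varieties of relation algebras has three atoms. The covers of two of them are known, and it is a long-standing problem to determine how many covers the third has. We show that it has continuum many. Call a simple relation algebra \emph{minimal} if it has nonconstant elements and each of them generates it. We encode an arbitrary countable graph in a symmetric minimal algebra that generates a cover, and that is representable exactly when the graph is $3$-colourable. Hence representability remains undecidable, and not finitely axiomatisable, when attention is confined to minimal algebras. Finite algebras behave in the opposite way: every sufficiently large finite symmetric integral relation algebra has a subalgebra with three or four atoms. So only finitely many of the covers are generated by finite commutative algebras.
\end{abstract}

\maketitle

\section{Introduction}
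A \emph{relation algebra} is an algebra in the signature $\{0,1,-,+,1',{}^\conv,\comp\}$ that satisfies Tarski's axioms. It is \emph{representable} if it is isomorphic to an algebra of binary relations. The representable algebras form a variety, which has no finite axiomatisation~\cite{mon}, and membership of which is undecidable even for finite algebras~\cite{hirhod}. How little is needed for this behaviour to appear? One way to make the question precise is to discard operations, and Hirsch, Jackson and \v{S}emrl~\cite{HJS} show that composition and complement already suffice for undecidability. Here we keep the operations and discard algebras, descending to the bottom of the lattice of varieties.

Write $0'=-1'$, and call $0,1',0',1$ the \emph{constants}. In a simple relation algebra they form a subalgebra. Tarski~\cite{tar} showed that the lattice of varieties has exactly three atoms $\At_1,\At_2,\At_3$, generated by the algebras of constants in which $0'\comp0'$ equals $0$, $1'$ and $1$ respectively. The next level has been studied since J\'onsson's work~\cite{jon82}. We call a simple relation algebra \emph{minimal} if it has a nonconstant element and is generated by each of its nonconstant elements. A finite minimal algebra generates a cover of one of the three atoms. The following is known; see~\cite{koukow} for an account.
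\begin{itemize}
\item The covers of $\At_1$ and $\At_2$ have been determined, and are finite in number.
\item Jipsen and Luk\'acs~\cite{jipluk} gave a finite list of finitely generated covers of $\At_3$, and one cover generated by an infinite algebra.
\item If associativity is weakened to semiassociativity, then $\At_3$ has infinitely many covers generated by finite symmetric algebras (Jipsen, Kramer and Maddux~\cite{JKM}) and continuum many covers in all (Koussas and Kowalski~\cite{koukow}).
\end{itemize}
To our knowledge it has remained open whether $\At_3$ has infinitely many covers among varieties of relation algebras.

\subsection{Results}
Our first result settles the number of covers. An algebra is \emph{symmetric} if it satisfies $x^\conv=x$.

\begin{thm}\label{thm:covers}
The variety $\At_3$ has $2^{\aleph_0}$ covers in the lattice of varieties of relation algebras. There are $2^{\aleph_0}$ generated by representable symmetric algebras, and $2^{\aleph_0}$ generated by nonrepresentable symmetric algebras.
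\end{thm}

This follows from an encoding of arbitrary countable graphs. Unless loops are mentioned, graphs are simple.

\begin{thm}\label{thm:graphs}
To each graph $G$ on $\{1,2,3,\dots\}$ one can assign a countable atomic symmetric minimal relation algebra $\M(G)$ such that
\begin{enumerate}
\item $\M(G)$ generates a cover of $\At_3$;
\item distinct graphs give distinct covers;
\item $\M(G)$ is representable if and only if $G$ is $3$-colourable.
\end{enumerate}
\end{thm}

The algebra $\M(G)$ is determined by its \emph{table}, the relation $c\leq a\comp b$ on atoms, and the table is computable from $G$. So the two negative results with which we began have counterparts at height two in the lattice, the lowest height at which there is a nonrepresentable algebra.

\begin{cor}\label{cor:undec}
\begin{enumerate}
\item No algorithm decides, given a program for the table of a countable atomic symmetric minimal relation algebra, whether the algebra is representable.
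\item Every first-order sentence that holds in all representable relation algebras holds in some nonrepresentable minimal relation algebra.
\end{enumerate}
\end{cor}

The algebras $\M(G)$ are infinite. Our last result shows that, for commutative algebras, they have to be. An algebra is \emph{integral} if $1'$ is an atom.

\begin{thm}\label{thm:finite}
Every sufficiently large finite symmetric integral relation algebra has a subalgebra with exactly three or four atoms. Consequently there are only finitely many finite commutative minimal relation algebras up to isomorphism, and only finitely many covers of $\At_3$ are generated by a finite commutative algebra.
\end{thm}

By~\cite{JKM} this fails for semiassociative algebras. Our proof passes through an ultraproduct and gives no explicit bound. It also relies on commutativity, so one case is not settled here.

\begin{problem}
Are there only finitely many finite noncommutative minimal relation algebras?
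\end{problem}

\section{Related work}
The undecidability results for weak signatures in~\cite{HJS} build on those of Hirsch and Jackson~\cite{hirjac} and Neuzerling~\cite{neu}. They encode partial groups, using elements below $1'$ to separate the base into sorts. Neither sorts nor equivalence elements are available to us, since an equivalence element generates a finite subalgebra~\cite{jon88}.

Instead we grade the atoms by distance, as in the infinite example of~\cite{jipluk}. The modified triangle inequality that we use is of the kind studied in the theory of distance monoids~\cite{con}, and we amalgamate by the familiar shortest path rule. The green, yellow, white, black and red atoms that encode $G$ are a symmetric adaptation of the rainbow construction of Hirsch and Hodkinson~\cite[Chapter~16]{HH}. The new ingredient is a family of marked atoms, through which an element living at an arbitrary scale recovers one fixed generator by one fixed term.

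\section{Operations and varieties}\label{sec:operations}
We use the basic arithmetic of relation algebras, for which see~\cite{HH}. A symmetric algebra is commutative, and in it the condition $(x\comp y)\cdot z\neq0$ is invariant under all permutations of $x,y,z$. We use this constantly and without comment. In an integral algebra $x\comp y\neq0$ and $x\comp1=1$ whenever $x,y\neq0$; in particular integral algebras are simple. Powers refer to composition.

In an atomic algebra we identify an element with the set of atoms below it, so that we may speak of one element \emph{meeting} or \emph{avoiding} another. Composition is completely additive, so an atom lies in $x\comp y$ exactly when it lies in $a\comp b$ for some atoms $a\in x$ and $b\in y$.

To obtain a cover from an infinite minimal algebra, we need minimality in a form that survives in ultrapowers.

\begin{lem}\label{lem:criterion}
Let $\A$ be an integral relation algebra with $0'\comp0'=1$, generated by a nonconstant element $g$. Suppose that there is a term $\tau$ with $g\in\{\tau(x),\tau(-x)\}$ for every nonconstant $x$. Then $\A$ is minimal, $\Var(\A)$ covers $\At_3$, and every minimal algebra in $\Var(\A)$ is isomorphic to $\A$.
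\end{lem}
\begin{proof}
Minimality is immediate, and $\At_3\subsetneq\Var(\A)$. Subalgebras of ultrapowers of $\A$ are integral, hence simple. By J\'onsson's Lemma, every subdirectly irreducible $\mathbf B\in\Var(\A)$ is therefore isomorphic to such a subalgebra. If $\mathbf B$ consists of constants then $\mathbf B\in\At_3$. Otherwise, by \L o\'s's Theorem, $\mathbf B$ contains the diagonal image of $g$, and hence a copy of $\A$. Both remaining claims follow.
\end{proof}

\section{The blocking set method}\label{sec:blocking}
This section contains the work for Theorem~\ref{thm:finite}, and is independent of Section~\ref{sec:constructions}. Call an atomic symmetric integral relation algebra \emph{barren} if it has more than four atoms and has no subalgebra with exactly three or four atoms. Throughout the section $\A$ is barren and $D$ is its set of atoms other than $1'$. The sets of atoms that we compose or complement will always be elements of $\A$. For $X\subseteq D$ put $\overline X=D\setminus X$.

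For $c\in D$ let $\Gamma_c$ be the graph on $D$, with loops allowed, in which $a$ and $b$ are adjacent if $c\leq a\comp b$. A set $T\subseteq D$ \emph{blocks} $c$ if it meets every edge of $\Gamma_c$. Equivalently $c\notin\overline T^{\,2}$, or again
\[
c\comp a\leq T+1'\quad\text{for all }a\in\overline T.
\]
A \emph{blocking set} is a set that blocks some $c\in D$. A set $X\subseteq D$ is \emph{large} if $X^2=1$. We will show that finite barren algebras have blocking sets of bounded size, and that infinite barren algebras have no finite blocking sets.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item If $u\neq0,1$ and $e\in D$ then $u\comp e\not\leq u$. In particular $c\comp e$ meets $D$ for all $c,e\in D$.
\item If $\emptyset\neq X\subsetneq D$ then $X\comp\overline X=0'$.
\item No two large sets are disjoint, and every large set is a blocking set.
\end{enumerate}
\end{lem}
\begin{proof}
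(1) The element $E=-(u\comp-u)$ is the greatest with $u\comp E\leq u$. So $1'\leq E=E^2$, and $E\neq1$ since $u\comp1=1$. If $E\neq1'$, then $1'$, $E\cdot0'$ and $-E$ are the atoms of a subalgebra, as for any such equivalence element in an integral algebra~\cite{jon88}: we have $(E\cdot0')^2\in\{1',E\}$, $(-E)^2\in\{E,1\}$ and $(E\cdot0')\comp-E=-E$. Hence $E=1'$. If $c\comp e$ avoided $D$, then $c=e$ and $u=1'+e$ would satisfy $u\comp e\leq u$.

(2) Suppose $e\in D$ is not in $X\comp\overline X$. Whichever of $X,\overline X$ omits $e$ is an element $u$ with $u\comp e\leq u$, contrary to (1).

(3) If $X$ and $\overline X$ were both large, then $1',X,\overline X$ would be the atoms of a subalgebra, by~(2). Both statements follow.
\end{proof}

\begin{lem}\label{lem:two}
Let $T_1,T_2$ block $c_1,c_2$ respectively, and let $T_1\cap T_2\subseteq K\subseteq D$. If $e\in D$ lies outside $T_1\cup T_2\cup\{c_1,c_2\}$, then
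\[
e\leq(K+c_1+c_2)^2\qquad\text{or}\qquad e\comp c_1\comp c_2\leq K.
\]
In the second case $e\comp w\leq K$ and $e\leq K\comp w$ for every atom $w\leq c_1\comp c_2$.
\end{lem}
\begin{proof}
Suppose the first alternative fails. Then $e\comp c_1$ is contained in $T_1$ and avoids $K+c_2$, so it avoids $T_2+c_2$. Hence $e\comp c_1\comp c_2\leq T_2$. By symmetry $e\comp c_1\comp c_2\leq T_1$. The last sentence holds because $e\comp w\neq0$.
\end{proof}

\begin{lem}\label{lem:bounded}
There is a constant $s$ such that every finite barren algebra has a blocking set with at most $s$ atoms.
\end{lem}
\begin{proof}
Let $s$ be sufficiently large, and suppose that all blocking sets of the finite barren algebra $\A$ have more than $s$ atoms. The vertices of a maximal matching in $\Gamma_c$ (where a matching may include loops) block $c$, so every such matching has more than $s/2$ edges. Say that $W\subseteq D$ \emph{misses} the atoms in $D\setminus W^2$. By adding an edge of $\Gamma_c$ for each missed $c$ we make $W$ large, and hence blocking. Thus
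\begin{equation}\label{eq:miss}
\text{if $W$ misses at most $n$ atoms, then }|W|+2n>s.
\end{equation}

\emph{Claim 1. If $|R|\leq60$ and $Z_1,Z_2,Z_3$ are pairwise disjoint, then the sets $R\cup Z_i$ are not all large.}

Otherwise they block atoms $c_1,c_2,c_3$. Choose $w_{ij}\in D$ below $c_i\comp c_j$ for $i<j$, and let $W$ consist of $R$, the $c_i$ and the $w_{ij}$. An atom of $D$ outside $R\cup\{c_1,c_2,c_3\}$ lies outside two of the sets $R\cup Z_i$, and so lies in $W^2$ by Lemma~\ref{lem:two}. This contradicts~\eqref{eq:miss}.

Among all pairs of disjoint, possibly empty, sets $W_1,W_2\subseteq D$ of size at most six, choose one that minimises the size $n$ of the set $E$ of atoms missed by $W_1$ or by $W_2$. By~\eqref{eq:miss}, $n>(s-6)/2$. Put $\lambda=\lceil100\ln n\rceil$.

\emph{Claim 2. If $F\subseteq D$ and $|F|\leq48$, then there are $p,c_1,c_2\in D\setminus F$ and sets $T_i$ blocking $c_i$, with $|T_i|\leq2\lambda^2$ and $T_1\cap T_2\subseteq\{p\}$.}

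Fix a maximal matching in each $\Gamma_e$, with vertex set $V_e$, and call $e\in E$ \emph{thin} if its matching has fewer than $\lambda$ edges. Let $R=F\cup W_1\cup W_2$. Distribute the atoms of $D\setminus R$ uniformly and independently among four parts. We require that
\begin{enumerate}[(a)]
\item if $e\in F$, or if $e\in E$ is not thin, then $\Gamma_e$ has an edge inside each part;
\item if $e$ is thin and $t\in V_e$ has at least $\lambda$ neighbours in $\Gamma_e$, then $t$ has a neighbour in each part.
\end{enumerate}
The probability of failure is at most
\[
192(15/16)^{s/2-60}+4n(15/16)^{\lambda-60}+8n\lambda(3/4)^{\lambda-60}<1,
\]
so such a partition exists. By Claim~1 there are two parts $Z_1,Z_2$ for which $R\cup Z_i$ is not large. Extend $(R\setminus W_2)\cup Z_1$ and $W_2\cup Z_2$ to a maximal pair $X_1,X_2$ of disjoint sets that are not large. At most one atom of $D$ is left over, since two such atoms $p,p'$ would give disjoint large sets $X_1+p$ and $X_2+p'$. Let $p$ be this atom, or any atom of $D\setminus F$ if there is none.

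Choose $c_i\in D\setminus X_i^2$. As $W_i\subseteq X_i$ we have $c_i\in E$, and by (a) $c_i$ is thin and outside $F$. Form $T_i$ from $V_{c_i}$ by replacing each vertex that lies in $X_i$ by its neighbours in $\Gamma_{c_i}$. By (b) each such vertex has fewer than $\lambda$ neighbours. So $T_i$ has size at most $2\lambda^2$, blocks $c_i$ and avoids $X_i$. This proves the claim.

Apply Claim~2 thirteen times. At step $j$ we obtain a set $Q_j=\{p,c_1,c_2\}$, whose atom $p$ we call $p_j$, and we choose $w_j\in D$ below $c_1\comp c_2$. We take $F$ to consist of all the atoms obtained in this way at earlier steps. By Lemma~\ref{lem:two}, all but at most $4\lambda^2+2$ atoms $e\in D$ satisfy
\[
e\leq Q_j^2\qquad\text{or}\qquad e\comp w_j=p_j.
\]
Hence $Q_j+w_j$ misses at most $4\lambda^2+2$ atoms. If $w_j=w_k$ with $j\neq k$, then $Q_j+Q_k$ misses at most twice this number, because $p_j\neq p_k$.

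If four of the $w_j$ coincide, we get two disjoint sets of the second kind. If not, at most twelve indices $j$ have $w_j\in Q_1+w_1$, so some $Q_j+w_j$ is disjoint from $Q_1+w_1$. In either case we have two disjoint sets of size at most six that together miss at most $16\lambda^2+8<n$ atoms. This contradicts the choice of $W_1,W_2$.
\end{proof}

We turn to infinite algebras. The next lemma says that the kernel of an infinite sunflower of blocking sets is itself blocking.

\begin{lem}\label{lem:sunflower}
Let $K\subseteq D$ be finite and let $P_1,P_2,\dots\subseteq D$ be pairwise disjoint sets of bounded finite size. If each $K\cup P_i$ is a blocking set, then so is $K$.
\end{lem}
\begin{proof}
Suppose that $K$ is not blocking, and let $K\cup P_i$ block $c_i$. Every $\Gamma_c$ has an edge avoiding $K$, so no atom occurs more than twice among the $c_i$. Adding $c_i$ to $P_i$ and passing to a subsequence, we may assume that $c_i\in P_i$, and that the $P_i$ avoid $K$ and are still pairwise disjoint. For $i\neq j$ we then have
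\[
c_i\comp c_j\leq(K\cup P_i)\cap(K\cup P_j)=K.
\]
Let $\beta$ bound the sizes $|P_i|$, and put $N=|K|+2\beta+3$. We claim that
\begin{equation}\label{eq:disjoint}
\text{if $e\in D$ and $e\comp c_1,\dots,e\comp c_N$ are pairwise disjoint, then }e\leq K^2.
\end{equation}
Indeed, at least $2\beta+2$ of these sets avoid $K+1'$, and each $P_j$ meets at most $\beta$ of them. So there are $i\neq j$ such that $e\comp c_i$ avoids $K+P_j+1'$ and $e\comp c_j$ avoids $K+P_i+1'$. Then $e\comp c_i\comp c_j$ is below both $K+P_j$ and $K+P_i$, hence below $K$. Thus $e\leq K\comp c_i\comp c_j\leq K^2$.

It follows that $K\leq K^2$: if $e\in K$ and \eqref{eq:disjoint} does not apply, then $e\comp c_i$ meets $e\comp c_j$ for some $i\neq j$, and $e\leq e\comp c_i\comp c_j\leq K^2$. Together with Lemma~\ref{lem:two}, this shows that $K+c_i+c_j+c_k$ is large for any three distinct indices.

Group the $c_i$ into disjoint triples $C_1,C_2,\dots$, and let $K+C_i$ block $f_i$. Let $P_i'$ consist of $f_i$ and the three sets $P_k$ with $c_k\in C_i$. As before, we pass to a subsequence in which the $P_i'$ are pairwise disjoint and avoid $K$. The set $K\cup P_i'$ blocks $f_i$ and every member of $C_i$, so
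\begin{equation}\label{eq:cross}
f_i\comp(C_j+f_j)\leq K\qquad(i\neq j).
\end{equation}
Moreover \eqref{eq:disjoint} holds for the $f_i$, with a new value of $N$. In what follows $i,j\leq N$.

Let $X$ consist of $K$ and those atoms of $D$ that lie in $f_i\comp C_i$ for at least two values of $i$. Then $X$ is nonempty, and by~\eqref{eq:cross} it omits $f_{N+1}$. Each $l\in\overline X$ satisfies $f_i\comp l\leq K$ for all but at most one $i$. If $l$ lies in some $C_j+f_j$, this is~\eqref{eq:cross}. Otherwise $f_i\comp l\leq K+C_i$ for every $i$, and $f_i\comp l$ meets $C_i$ only if $l\leq f_i\comp C_i$.

Now let $a\in D$. By Lemma~\ref{lem:basic}(2), $a\leq l\comp t$ for some $l\in\overline X$ and $t\in X$. If $t\in K$, then $f_i\comp a\leq(f_i\comp l)\comp t\leq K^2$ for all but at most one $i$. If $t\notin K$, we can choose $j$ with $t\leq f_j\comp C_j$ and $f_j\comp l\leq K$. Then $a\leq K\comp C_j$, and \eqref{eq:cross} gives $f_i\comp a\leq K^2$ for all $i\neq j$.

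So if $e\in D\setminus K^2$, then each $a\in D$ lies in at most one of the sets $e\comp f_i$. The same is true of $1'$, and this contradicts~\eqref{eq:disjoint}. Hence $K$ is large, and is a blocking set after all.
\end{proof}

For the rest of the section $\A$ is infinite. Call $e\in D$ \emph{narrow} if some finite set blocks it, and \emph{wide} otherwise. For narrow $e$, let $U_e$ be the set of vertices of infinite degree in $\Gamma_e$. It is contained in every finite set that blocks $e$, and $e\comp z\leq U_e$ for all but finitely many $z\in D$. In particular $U_e$ is finite and nonempty.

Let $H\subseteq D$ be finite. A finite set $Z\subseteq D\setminus H$ is \emph{generic for $H$} if
\begin{itemize}
\item $e\leq Z^2$ for every wide $e\in H$;
\item $e\not\leq Z^2$ and $e\comp Z=e\comp(Z\setminus\{z\})=U_e$ for every narrow $e\in H$ and $z\in Z$.
\end{itemize}
There are infinitely many pairwise disjoint generic sets of bounded size. To obtain one, take an edge of $\Gamma_e$ for each wide $e\in H$, and two atoms of $e\comp t$ for each narrow $e\in H$ and each $t\in U_e$. These choices can avoid any given finite set. We make them avoid $H$, the sets $U_e$, the finitely many $z$ with $e\comp z\not\leq U_e$, and all previous choices.

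\begin{lem}\label{lem:wide}
If an infinite barren algebra has a finite blocking set, then it has a finite blocking set consisting of wide atoms.
\end{lem}
\begin{proof}
Fix a narrow atom $c$. The set $H_1=\{t\in D\mid c\comp t\not\leq U_c\}$ is finite and contains $c$. For $i=1,2$ obtain $H_{i+1}$ from $H_i$ by adding $U_e$ for every narrow $e\in H_i$. In this proof, generic means generic for $H_3$. Every generic $Z$ satisfies
\begin{equation}\label{eq:near}
D\leq H_1\comp Z.
\end{equation}
For if $e\notin H_1\comp Z$, then $e\comp(Z\setminus\{e\})\subseteq D\setminus H_1$. Composing with $c$ gives $U_c\comp e\leq U_c$, contrary to Lemma~\ref{lem:basic}(1).

Fix a generic $Z$. Put $B_j=(1'+Z)^j$, with $B_0=1'$, and $L_j=B_j\setminus B_{j-1}$. Thus $L_1=Z$. By~\eqref{eq:near}, if $L_j$ is nonempty and $j\geq2$ then $H_1$ meets $L_{j-1}+L_j+L_{j+1}$. So the $B_j$ stabilise, and by Lemma~\ref{lem:basic}(1) they reach $1$. Wide atoms of $H_3$ lie in $L_2$, and narrow atoms of $H_3$ lie in layers $L_j$ with $j\geq3$. Directly from the definition,
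\begin{equation}\label{eq:split}
L_j\leq L_i\comp L_{j-i}\qquad(1\leq i<j).
\end{equation}
Let $X$ be the union of the $L_j$ with $j\geq2$ and $j\equiv1,2\pmod4$. Let $Y$ be the union of the $L_j$ with $j\equiv3,0\pmod4$.

For each narrow $e\in H_2$, say $e\in L_j$, we choose $a\in X$ and $b\in X+Z$ with $e\leq a\comp b$. If $j\equiv2,3$, use~\eqref{eq:split} with $i=1$ and take $b\in Z$. If $j\equiv0$, use it with $i=2$. If $j\equiv1$, genericity gives distinct $z,z'\in Z$ such that $e\comp z$ meets $e\comp z'$. Then $e\leq e\comp b$ for some atom $b\leq z\comp z'\leq Z+L_2$, and we take $a=e$.

Let $K\subseteq X$ be the finite set consisting of the wide atoms of $H_1$ and those of the chosen atoms $a,b$ that lie in $X$. We show that $K+Z'$ is large for every generic $Z'$. Let $e\in D$. By~\eqref{eq:near}, $e\leq t\comp Z'$ for some $t\in H_1$. If $t$ is wide, then $t\in K$ and we are done. Otherwise $e\in U_t\subseteq H_2$. If $e$ is wide then $e\leq Z'\comp Z'$. If $e$ is narrow, consider its chosen pair $a,b$. Either both lie in $K$, or else $a\in K$ and $a\in e\comp Z=U_e=e\comp Z'$, so that $e\leq K\comp Z'$.

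By Lemmas~\ref{lem:basic}(3) and~\ref{lem:sunflower}, $K$ blocks some atom $e$, say $e\in L_j$. Since $K\subseteq X$, we have $e\notin(Y+Z)^2$. This excludes $j=2$. By~\eqref{eq:split} with $i=1$ it excludes all $j\geq4$ with $j\equiv0,1$, and with $i=3$ it excludes all $j\geq6$ with $j\equiv2,3$. So $j$ is $1$ or $3$.

Now $e\comp Z$ is below $B_4$ and avoids $Y$, so $e\comp Z\leq B_2$. Hence $e\comp B_2\leq B_3$ and $e\comp L_3\leq B_4$. But $e\comp L_3$ avoids $L_4\subseteq Y$, so $e\comp B_3\leq B_3$, and therefore $B_3=1$. All the pairs above were thus chosen with $j=3$, so with $b\in Z$ and $a\in H_3\cap L_2$. Hence $K\subseteq H_3\cap L_2$, and $K$ consists of wide atoms.
\end{proof}

\begin{lem}\label{lem:none}
An infinite barren algebra has no finite blocking set.
\end{lem}
\begin{proof}
Otherwise Lemma~\ref{lem:wide} gives a finite blocking set $T$ of wide atoms, which we take minimal under inclusion. Put $x=\overline T$. Let $y=D\setminus x^2$ be the nonempty set of atoms blocked by $T$. These are narrow, so $y\leq x$. Put $v=x\setminus y$. We show that $1',T,y$, together with $v$ if it is nonzero, are the atoms of a subalgebra, which is a contradiction. Note that $y\comp x\leq T+1'$.

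Lemma~\ref{lem:sunflower} and the minimality of $T$ give the following principle.
\begin{itemize}
\item[$(*)$] Let $T'\subseteq T$. If there are infinitely many pairwise disjoint sets $Z$ of bounded finite size with $T\leq Z^2$ and $x\leq T'\comp Z$, then $T'=T$.
\end{itemize}
Let $c\in y$ and let $Z$ be generic for $T+c$. For every $e\in x$ the product $c\comp e$ meets $D$, and so meets $T$. Thus
\[
x\leq c\comp T\leq c\comp Z^2=U_c\comp Z.
\]
By $(*)$ we have $U_c=T$, and so $c\comp Z=T$.

Next suppose that $u\leq x$ and $x\leq T\comp u$. Every $e\in x$ satisfies $e\leq T\comp u=(c\comp u)\comp(Z\setminus\{e\})$, and $c\comp u\leq T+1'$. So $(*)$ applies to $T'=T\cdot(c\comp u)$, giving $T\leq c\comp u$. Taking $u=c$ we obtain
\[
y^2=1'+T.
\]
By Lemma~\ref{lem:basic} we have $x\comp T=0'$ and $c\comp0'=1$, whence $T+T^2=(c\comp x)\comp T=1$. Also $T^2=Z\comp(c\comp T)\geq Z\comp x\geq Z^2\geq T$. So $T^2=1$. If $v=0$, we have now computed all products.

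Assume $v\neq0$. Then $v^2$ contains $1'+v$ and avoids $y$. For each $e\in x$ the product $e\comp v$ meets $T$. This is clear for $e\in y$, and for $e\in v$ its failure would give $(1'+v)\comp e\leq1'+v$. Hence $x\leq T\comp v$, and the previous paragraph gives $c\comp v=T$ for every $c\in y$. So $y\comp v=T$, and therefore $y\comp T=y^2\comp v=v+T\comp v=T\comp v$. As $x\comp T=0'$, we conclude that
\[
y\comp T=v\comp T=0'.
\]

It remains to show that $T\leq v^2$, so that $v^2=1'+v+T$. If $y$ is finite, choose a generic set inside $v$. Suppose $y$ is infinite, and put $T'=T\cdot v^2$. For $c\in y$ and $e\in x\setminus\{c\}$, the product $e\comp v$ meets $T=c\comp v$. So $e\comp c$ meets $v^2$, and as $e\comp c\leq T$ we get $e\leq T'\comp c$. Thus $(*)$ applies to $T'$, using generic sets enlarged by two fresh atoms of $y$ each.
\end{proof}

\section{Constructions}\label{sec:constructions}
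Let $G$ be a graph on $\{1,2,\dots\}$. Form $G^+$ by adding a vertex $0$ adjacent to all others, and write $u\sim v$ for adjacency in $G^+$. Besides $1'$ we take the following \emph{diversity atoms} $a$, each with a \emph{length} $|a|$.
\[
\begin{array}{l|l|c}
\text{Atoms}&\text{Name}&\text{Length}\\ \hline
\gr_v\quad(v\geq0)&\text{green}&1\\
\ye,\ \wh,\ \bl&\text{yellow, white, black}&2\\
\re_1,\ \re_2,\ \re_3&\text{red}&2\\
\di_n\quad(n\geq3)&\text{plain}&n\\
\ma_n\quad(n\geq3)&\text{marked}&n
\end{array}
\]
Put $\|\ma_n\|=n+\frac12$, and $\|a\|=|a|$ for all other diversity atoms. Let $\en_3,\en_4,\dots$ be the list $\ye,\re_1,\re_2,\re_3,\gr_1,\gr_2,\dots$. A triple of diversity atoms is \emph{forbidden} if some permutation of it has one of the following forms, and is \emph{allowed} otherwise.
\begin{enumerate}[(F1)]
\item $(a,b,c)$ with $\|c\|>|a|+|b|$.
\item $(\ma_n,\ma_n,\gr_0)$ or $(\ma_n,\ma_n,\en_n)$.
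\item $(\gr_u,\gr_v,c)$ with $u\sim v$ and $c$ neither red nor black.
\item $(\gr_u,\gr_v,\re_i)$ with $u\not\sim v$, including the case $u=v$.
\item $(\ye,\ye,\bl)$.
\item $(\re_i,\re_j,\re_k)$ with $\{i,j,k\}\neq\{1,2,3\}$.
\end{enumerate}
A triple involving $1'$ is allowed if it is a permutation of some $(1',a,a)$. Let $\C(G)$ be the algebra of all sets of atoms, in which converse is trivial and $X\comp Y$ is the set of $c$ such that $(a,b,c)$ is allowed for some $a\in X$ and $b\in Y$. Let $\M(G)$ be the subalgebra generated by the atoms.

A \emph{network} is a complete graph, of any cardinality, whose edges are labelled by diversity atoms so that every triangle is allowed. We write $|st|$ and $\|st\|$ for the values at the label of the edge $st$, with $|ss|=0$. By (F1), $|st|$ is a metric. A \emph{cone over $(p,q)$ with tint $v$} is a node $t$ such that $pt$ is labelled $\gr_v$ and $qt$ is labelled $\ye$. By (F3)--(F5), two cones over the same pair are joined by a red edge exactly when their tints are adjacent.

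Let $p,q$ be nodes of a network and let $a,b$ be diversity atoms. Suppose that either $p\neq q$ and $a,b$ form an allowed triple with the label of $pq$, or $p=q$ and $a=b$. We add a node $z$, label $zp$ by $a$ and label $zq$ by $b$. For every other node $t$ put
\[
f(t)=\min\{|a|+|pt|,\ |b|+|qt|\}\geq2,
\]
and label $zt$ as follows.
\begin{itemize}
\item If $f(t)\geq3$, use $\di_{f(t)}$.
\item If $z$ and $t$ are both cones over $(p,q)$, or both cones over $(q,p)$, then $f(t)=2$. Use a red atom if their tints are adjacent, and $\wh$ if not.
\item In all other cases with $f(t)=2$, use $\bl$.
\end{itemize}
Call the result a \emph{standard extension}. Only the indices of its new red edges are left open.

\begin{lem}\label{lem:ext}
A forbidden triangle in a standard extension can only be a red triangle formed by $z$ and two other cones over the same pair as $z$.
\end{lem}
\begin{proof}
First consider (F1). For $s\in\{p,q\}$ put $s^*=s$, and for any other old node $s$ choose $s^*\in\{p,q\}$ attaining the minimum in $f(s)$. In both cases $|zs|=|zs^*|+|s^*s|$. We need only check triangles $zst$ with $t\notin\{p,q\}$. For the side $zt$,
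\[
\|zt\|=f(t)\leq|zs^*|+|s^*t|\leq|zs|+|st|.
\]
For the side $st$, if $s^*=t^*$ then $|st|\leq|zs|+|zt|-2$, which suffices. If $s^*\neq t^*$, then $s,t^*,t$ are distinct and
\[
\|st\|\leq|st^*|+|t^*t|\leq|ss^*|+|s^*z|+|zt^*|+|t^*t|=|zs|+|zt|.
\]
The side $zs$ needs separate treatment only when $s\in\{p,q\}$. If $t^*=s$ then $\|zs\|\leq|zt|$. Otherwise $\|zs\|\leq|zt^*|+|t^*s|\leq|zt|+|ts|$.

The new labels other than $a,b$ are plain, white, black or red, and white or red ones occur only if one of $a,b$ is green and the other yellow. Each of (F2)--(F5) requires two marked, two green or two yellow sides. So a triangle with two of these new labels can only violate (F6), and is then as in the statement.

This leaves the triangles $zpt$ and, symmetrically, $zqt$. If $zp$ is marked or red, then $zt$ is plain or black, so (F2) and (F6) do not apply. If $zp$ and $pt$ are both green, then $f(t)=2$ and the label of $zt$ respects (F3) and (F4). If they are both yellow and $f(t)=2$, then $zq$ and $qt$ are green. So $z$ and $t$ are cones over $(q,p)$ and $zt$ is not black, as (F5) requires.
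\end{proof}

\begin{lem}\label{lem:RA}
$\C(G)$ is a symmetric integral relation algebra with $0'\comp0'=1$.
\end{lem}
\begin{proof}
Only associativity needs an argument. It asserts that if $(a,b,e)$ and $(c,d,e)$ are allowed, then $(a,c,h)$ and $(b,d,h)$ are allowed for some atom $h$. This is trivial if one of $a,b,c,d$ is $1'$. Otherwise take the network on $p,q,t$ with $pq,pt,qt$ labelled $e,c,d$, where $p=q$ if $e=1'$. Let $h$ label $zt$ in a standard extension. The exception in Lemma~\ref{lem:ext} cannot occur, as $t$ is the only old node other than $p$ and $q$.
\end{proof}

\begin{lem}\label{lem:rep}
$\M(G)$ is representable if and only if $G$ is $3$-colourable.
\end{lem}
\begin{proof}
Let $\theta$ be a representation, and take $(p,q)\in\di_3^\theta$. For each $v\geq0$ we have $\di_3\leq\gr_v\comp\ye$, so there is a point $t_v$ with $(p,t_v)\in\gr_v^\theta$ and $(t_v,q)\in\ye^\theta$. If $u\sim v$, then $(t_u,t_v)$ belongs to the image of
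\[
(\gr_u\comp\gr_v)\cdot(\ye\comp\ye)=\re_1+\re_2+\re_3.
\]
Give $v\geq1$ the colour $i$ for which $(t_0,t_v)\in\re_i^\theta$. By (F6) this is a proper colouring of $G$.

Conversely, let $G$ be $3$-colourable. Then $G^+$ has a proper colouring by the four elements of $\mathbb Z_2^2$. Index the red atoms by the nonzero elements of this group. We build an increasing chain of networks, starting from a single node. To each ordered pair $(p,q)$ of distinct nodes we permanently attach a proper colouring $h_{pq}$ of $G^+$ by $\mathbb Z_2^2$, and we maintain the following condition: cones over $(p,q)$ with adjacent tints $u,v$ are joined by the red atom with index $h_{pq}(u)+h_{pq}(v)$.

In a standard extension, only the edges $zp$ and $zq$ at the new node can be green or yellow. So $z$ is a cone over at most one pair, and we choose the new red indices according to the colouring attached to that pair. If three cones over it form a red triangle, then their tints are pairwise adjacent. They receive three distinct colours, whose pairwise sums are distinct, so (F6) is respected. By Lemma~\ref{lem:ext} the extension is a network.

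A new pair $(z,t)$ or $(t,z)$ has no cones other than possibly $p$ and $q$. The condition therefore prescribes the sum of the colours on at most one edge of $G^+$, and prescribes a nonzero value. We meet it by permuting the four colours of a proper colouring.

The condition is preserved by unions of chains. By the usual bookkeeping we obtain a network in which every request $(p,q,a,b)$ as above has a witness $z$. Label each pair $(s,s)$ by $1'$. Sending an element to the set of pairs whose label lies below it is then a representation.
\end{proof}

Call a set of atoms \emph{bounded} if the lengths of its diversity atoms are bounded, and \emph{cobounded} if its complement is bounded. Let $B_n$ consist of $1'$ and the diversity atoms $a$ with $\|a\|\leq n$. For $n\geq3$ it contains $\di_n$ but not $\ma_n$, and
\begin{equation}\label{eq:balls}
B_n^2=\di_n^2=B_{2n}.
\end{equation}

\begin{lem}\label{lem:term}
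Every element of $\M(G)$ is bounded or cobounded. There is a term $\tau$, independent of $G$, such that $\tau(X)=\gr_0$ for every bounded $X\not\leq1'$.
\end{lem}
\begin{proof}
A product of bounded sets is bounded, by (F1). For any diversity atom $a$ and all large $n$, both $\di_n$ and $\ma_n$ lie in $a\comp\di_n$. So the product of a nonempty set and a cobounded set is cobounded. The bounded and cobounded sets therefore form a subalgebra of $\C(G)$, and it contains the atoms.

Let $X\not\leq1'$ be bounded, and let $k$ be the greatest length in $X$. By (F1), $(1'+X)^4\leq B_{4k}$. On the other hand $X^2$ contains $\di_{2k}$ if $k\geq2$ and $\bl$ if $k=1$, and the square of this atom is $B_{4k}$. Hence $(1'+X)^4=B_{4k}$.

Let $n\geq3$. A diversity atom $c$ satisfies $c\comp B_n\leq B_{2n}$ exactly when $|c|\leq n$. One direction is (F1), and the other holds because $\di_{|c|+n}\leq c\comp\di_n$. So $-(B_n\comp-B_{2n})=B_n+\ma_n$. Furthermore, $\ma_n^2$ consists of all of $B_{2n}$ except the two atoms excluded by (F2). Define
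\[
\mu(y)=-y\cdot-\bigl(y\comp-(y^2)\bigr),\qquad \varepsilon(y)=y^2\cdot-\bigl(\mu(y)^2\bigr).
\]
By~\eqref{eq:balls}, $\mu(B_n)=\ma_n$ and $\varepsilon(B_n)=\gr_0+\en_n$. Since $\en_{4k}\neq\en_{8k}$, the term
\[
\tau(x)=\varepsilon\bigl((1'+x)^4\bigr)\cdot\varepsilon\bigl((1'+x)^8\bigr)
\]
is as required.
\end{proof}

\begin{lem}\label{lem:gen}
Each atom of $\M(G)$ is the value at $\gr_0$ of a term that does not depend on $G$.
\end{lem}
\begin{proof}
The vertex $0$ is adjacent to all others, so $(1'+\gr_0)^2=1'+\gr_0+\ye+\wh+\bl$. The product $\bl\comp\gr_0$ contains every diversity atom of $B_3$, so $(1'+\gr_0)^3=B_3$. As $\ma_n$ and $\di_{n+1}$ lie in $\di_n\comp\gr_0$, induction gives $(1'+\gr_0)^n=B_n$ for all $n\geq3$.

The terms $\mu$ and $\varepsilon$ now yield every $\ma_n$ and $\en_n$, and hence all the marked, green, yellow and red atoms. The plain atoms are $\di_{n+1}=B_{n+1}\cdot-(B_n+\ma_n)$ for $n\geq3$, and $\di_3=B_3\cdot(\di_4\comp\gr_0)$. Finally $(1'+\gr_0)^2$ yields $\wh+\bl$, and $\ye^2$ contains $\wh$ but not $\bl$.
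\end{proof}

\section{Proof of main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
By Lemmas~\ref{lem:RA}, \ref{lem:term} and~\ref{lem:gen}, the algebra $\M(G)$ satisfies the hypotheses of Lemma~\ref{lem:criterion} with $g=\gr_0$. So it is minimal and (1) holds. Part (3) is Lemma~\ref{lem:rep}.

For (2), suppose that $\M(G)$ and $\M(G')$ generate the same variety. By Lemma~\ref{lem:criterion} there is an isomorphism $\varphi$ from one to the other. By~\eqref{eq:balls} and Lemma~\ref{lem:term}, an element $X$ of either algebra is bounded exactly when $X^2\neq1$. So $\varphi(\gr_0)$ is bounded, and
\[
\varphi(\gr_0)=\varphi(\tau(\gr_0))=\tau(\varphi(\gr_0))=\gr_0.
\]
By Lemma~\ref{lem:gen}, $\varphi$ sends every atom to the atom of the same name. Since $u\sim v$ is equivalent to $\re_1\leq\gr_u\comp\gr_v$, we obtain $G=G'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:covers}]
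There are $2^{\aleph_0}$ graphs on $\{1,2,\dots\}$ that are $3$-colourable, and $2^{\aleph_0}$ that are not. Apply Theorem~\ref{thm:graphs}. There are at most $2^{\aleph_0}$ varieties in a finite signature.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:undec}]
(1) Given a Turing machine, let $G$ have a clique on $\{4k+1,\dots,4k+4\}$ if the machine halts at step $k$, and no other edges. A program for the table of $\M(G)$ is obtained effectively, and $\M(G)$ is representable exactly when the machine does not halt.

(2) Let $G_k$ consist of a wheel with a rim of length $2k+1$, together with isolated vertices. It is not $3$-colourable, so $\M(G_k)$ is not representable. By \L o\'s's Theorem it is enough to represent a nonprincipal ultraproduct of the $\M(G_k)$. This algebra is atomic. Its table is given by (F1)--(F6), with the indices ranging over an ultrapower of the natural numbers and with $G$ replaced by the ultraproduct of the $G_k$. That graph consists of isolated vertices and one hub joined to a disjoint union of infinite paths, so it is $3$-colourable. The proofs of Lemmas~\ref{lem:ext} and~\ref{lem:rep} use only that lengths lie in a discretely ordered abelian group, and they allow networks of any cardinality. They therefore apply unchanged, with a transfinite chain.
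\end{proof}

\begin{remark}
Converse plays no part in the failure of representability. A symmetric algebra satisfies $x\comp-x\leq0'$, so a representation of its Boolean monoid reduct in the sense of~\cite{HJS} uses only symmetric relations. Thus Theorem~\ref{thm:graphs}(3) and Corollary~\ref{cor:undec}(1) also hold for representability as Boolean monoids.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Suppose that there are arbitrarily large finite barren algebras. Being barren is a first-order property, and so is having a blocking set of size at most $s$. By Lemma~\ref{lem:bounded}, a suitable ultraproduct of these algebras is an infinite barren algebra with a finite blocking set. This contradicts Lemma~\ref{lem:none}, and proves the first statement.

Let $\A$ be a finite commutative minimal algebra with more than four atoms. For $x\neq0$, simplicity and commutativity give $x\comp1=1\comp x\comp1=1$, so $\A$ is integral. Its symmetric elements form a subalgebra, which contains the nonconstant element $a+a^\conv$ for any atom $a\neq1'$. By minimality $\A$ is symmetric, and it has no subalgebra with three or four atoms. The first statement therefore bounds its size.

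Finally, let $\mathcal V$ be a cover of $\At_3$ generated by a finite commutative algebra. Finite relation algebras are products of simple ones, so $\mathcal V\setminus\At_3$ contains a finite simple algebra. Let $\mathbf B$ be one of least size. Then $\mathcal V=\At_3\vee\Var(\mathbf B)$. Every proper subalgebra of $\mathbf B$ is a simple member of $\At_3$, and so consists of constants. Hence $\mathbf B$ either has at most four elements or is minimal, which leaves finitely many possibilities for $\mathcal V$.
\end{proof}

\end{document}
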